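\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\exl}{\mathrm{ex}_L}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Linear Tur\'an densities need not exist:\\ the configuration $C_{14}$ and its analogues in higher uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a linear $r$-uniform hypergraph $F$, let $\exl(n,F)$ be the largest number of edges in an $F$-free linear $r$-uniform hypergraph on $n$ vertices. We show that $\exl(n,F)/n^2$ need not converge. Whenever $r-1$ is a prime power, there is a counterexample with four edges. For $r=3$ it is the configuration $C_{14}$, one of the three linear triple systems with four triples on at most seven points. For the other two the limit is known to exist. We also determine $\exl(n,C_{14})$ exactly, together with the extremal systems, whenever $n+1$ is within a factor $1\pm\varepsilon$ of a power of two, where $\varepsilon>0$ is an absolute constant.
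\end{abstract}

\section{Introduction}

This paper concerns the convergence of Tur\'an numbers of linear hypergraphs. We first fix the terminology.

An \emph{$r$-graph} $\cH$ is a family of $r$-element sets, called \emph{edges}, on a finite vertex set. It is \emph{linear} if any two edges share at most one vertex. A pair of distinct vertices is \emph{covered} if it lies in an edge. For a linear $r$-graph $F$, the \emph{linear Tur\'an number} $\exl(n,F)$ is the largest number of edges in an $n$-vertex linear $r$-graph containing no copy of $F$. Counting pairs gives
\[
\exl(n,F)\le \frac{n(n-1)}{r(r-1)}.
\]
The name was introduced by Collier-Cartaino, Graber and Jiang \cite{CGJ}, but the function is much older. For example, the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS} says that $\exl(n,F)=o(n^2)$ when $F$ is the triangle $\{123,345,156\}$.

The ordinary Tur\'an number of an $r$-graph, divided by $n^r$, always converges by an averaging argument \cite{KNS}. That argument gives nothing at order $n^2$ when $r\ge3$, and convergence at this order can be a hard problem. Brown, Erd\H{o}s and S\'os \cite{BES} conjectured in 1973 that it holds for $3$-graphs in which no $e$ edges lie on $e+2$ vertices. This was proved only some fifty years later, by Delcourt and Postle \cite{DP}. For linear Tur\'an numbers the corresponding question is the following.

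\begin{question}\label{que:limit}
Does the limit $\lim_{n\to\infty}\exl(n,F)/n^2$ exist for every linear $r$-graph $F$?
\end{question}

The natural test cases are the three linear $3$-graphs with four edges on at most seven vertices, which underlie the open $(7,4)$-problem. Each consists of the triangle $\{123,345,156\}$ and one more triple. Adding $246$ gives the \emph{Pasch configuration}, adding $367$ gives the \emph{sail}, and adding $267$ gives the configuration called $C_{14}$. F\"uredi and Gy\'arf\'as \cite{FG} studied the linear Tur\'an numbers of these configurations; see also \cite{GS}. For the Pasch configuration the limit is $1/6$, since there are Pasch-free Steiner triple systems of all large admissible orders \cite{GGW}. For the sail it is $1/9$ \cite{FG}; see \cite{EGM} for exact values.

The Steiner triple systems without $C_{14}$ are the binary projective spaces \cite{VY,SW,GGM}. Hence $\exl(n,C_{14})=n(n-1)/6$ for $n=2^k-1$. This does not exclude almost complete $C_{14}$-free systems of all other orders. To our knowledge, neither the asymptotic behaviour of $\exl(n,C_{14})$ nor the answer to \cref{que:limit} was known.

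For $r\ge3$, let $C^r$ be the linear $r$-graph with four edges in which exactly one pair of edges is disjoint and no vertex lies in three edges. It has $4r-5$ vertices, and $C^3=C_{14}$. Our main result answers \cref{que:limit} in the negative.

\begin{theorem}\label{thm:main}
Let $r\ge3$. If $r-1$ is a prime power, then
\[
\liminf_{n\to\infty}\frac{\exl(n,C^r)}{n^2}<\limsup_{n\to\infty}\frac{\exl(n,C^r)}{n^2}=\frac1{r(r-1)}.
\]
If $r-1$ is not a prime power, then $\limsup_{n\to\infty}\exl(n,C^r)/n^2<\frac1{r(r-1)}$.
\end{theorem}

A $3$-graph is linear exactly when it avoids two triples sharing a pair. So \cref{thm:main} also gives a family of two $3$-graphs whose ordinary Tur\'an number is $\Theta(n^2)$ but is not asymptotic to a constant multiple of $n^2$.

For triple systems we prove an exact result. Given a set $S$ of nonzero vectors over $\F_2$, let $\cH(S)$ be the $3$-graph on $S$ whose edges are the triples with sum zero. It is linear and $C_{14}$-free. Write $n+1=2^k+w$ with $0\le w<2^k$. Let $S$ consist of the nonzero vectors of a $k$-dimensional subspace and $w$ vectors from one other coset of that subspace. Then the number of edges of $\cH(S)$ is
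\begin{equation}\label{eq:b}
b(n):=\frac{(2^k-1)(2^k-2)}6+\binom w2,
\end{equation}
and $\cH(S)$ has $w(2^k-w)$ uncovered pairs.

\begin{theorem}\label{thm:exact}
If $|n+1-2^j|\le10^{-8}\cdot2^j$ for some integer $j$, then $\exl(n,C_{14})=b(n)$, and every extremal $3$-graph is isomorphic to some $\cH(S)$. For all $n$,
\[
b(n)\le\exl(n,C_{14})\le\max\Big\{b(n),\,(1-10^{-7})\frac{n^2}6\Big\}.
\]
\end{theorem}

The proof identifies the extremal sets $S$. Just above a power of two they are the sets described before \eqref{eq:b}. Just below a power of two they are the complements, in a binary projective space, of sets containing no line. We have made no attempt to improve the constants.

\cref{thm:exact} determines $\exl(n,C_{14})$ for a set of $n$ of positive lower density, but we do not determine it when $n$ is far from a power of two. With $x=w/2^k$ we have $b(n)/n^2=(1+3x^2)/(6(1+x)^2)+o(1)$, and the main term varies between $1/8$ and $1/6$. So the lower limit of $\exl(n,C_{14})/n^2$ lies between $1/8$ and $(1-10^{-7})/6$. We expect that it equals $1/8$.

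We now outline the argument. A linear $r$-graph is $C^r$-free if and only if it satisfies the following form of the Veblen--Young axiom.
\begin{itemize}
\item[(V)] If two edges meet at a vertex $a$, then any two edges which avoid $a$ and meet both of them have a common vertex.
\end{itemize}
We show that an almost complete $r$-graph satisfying (V) can have only special numbers of vertices.

\begin{lemma}\label{lem:stability}
For all $r\ge3$ and $\gamma>0$ there are $\eta>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$ and $\exl(n,C^r)\ge(1-\eta)\frac{n^2}{r(r-1)}$. Then $r-1$ is a power of a prime $p$, and $|(r-2)n-p^j|\le\gamma p^j$ for some integer $j$.
\end{lemma}

To prove this, we use (V) to define a partial operation on a set of about $(r-2)n$ elements, whose translations almost always commute. We then replace this operation by an abelian group of almost the same size, and show that the group has exponent $p$. For $r=3$ the group gives exact coordinates to all vertices of large degree, and a count of the edges at the remaining vertices yields \cref{thm:exact}.

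The group comes from the next lemma. A partial operation $*$ on a set $X$ is \emph{cancellative} if in an equation $x*y=z$ any two entries determine the third. For permutations $\pi,\rho$ of $X$, let $d(\pi,\rho)$ be the proportion of elements on which they differ. This metric is invariant under left and right multiplication. Expectations over $X$ refer to the uniform distribution.

\begin{lemma}\label{lem:group}
Let $0\le\eta\le10^{-4}$, and let $*$ be a cancellative partial operation on an $N$-element set $X$. Suppose that for all but at most $\eta N^3$ triples $(x,y,z)$, the products $x*(y*z)$ and $y*(x*z)$ are defined and equal. For each $x$, let $\tau_x$ be a permutation of $X$ extending the map $z\mapsto x*z$. For a permutation $\pi$ of $X$ put
\[
\partial(\pi)=\E_x\,d(\pi\tau_x,\tau_x\pi),
\]
and let $\cP=\{\pi:\partial(\pi)\le1/100\}$. Then there are a finite abelian group $G$ and a map $\pi\mapsto[\pi]$ from $\cP$ onto $G$ such that
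\begin{itemize}
\item[{\rm(i)}] $[\pi]=[\rho]$ if and only if $d(\pi,\rho)<1/2$;
\item[{\rm(ii)}] $[\pi\rho]=[\pi]+[\rho]$ whenever $\pi,\rho,\pi\rho\in\cP$;
\item[{\rm(iii)}] $\big||G|-N\big|\le1000\eta N$, and there is a set of at least $(1-1000\eta)N$ elements $x$ for which the $\tau_x$ lie in $\cP$ and the $[\tau_x]$ are distinct.
\end{itemize}
\end{lemma}

The principle behind \cref{lem:group} is not new. It goes back to Weil's group chunk theorem \cite{Weil} and to the self-correction method of Blum, Luby and Rubinfeld \cite{BLR}. Gowers and Long \cite{GL} discuss almost associative operations and treat a much weaker hypothesis. Groups formed from Hamming clusters of almost automorphisms appear in the work of Kun and Thom \cite{KT}. We give a full proof of the version that we need. The only outside result used in our proofs is the Veblen--Young theorem, stated in \cref{sub:flats}.

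We prove \cref{lem:group} in \cref{sec:group}. In \cref{sec:main} we prove \cref{lem:stability} and deduce \cref{thm:main}. The proof of \cref{thm:exact} is in \cref{sec:exact}, which does not depend on \cref{sec:main}.

\section{Proof of \cref{lem:group}}\label{sec:group}

\subsection{Two estimates}

For $z\in X$, let $t(z)$ be the proportion of $x$ for which $x*z$ is undefined. Let $\partial(\pi,z)$ be the proportion of $x$ for which $\pi\tau_xz\ne\tau_x\pi z$, so that $\partial(\pi)=\E_z\partial(\pi,z)$. The hypothesis gives
\begin{equation}\label{eq:means}
\E_z\,t(z)\le\eta\qquad\text{and}\qquad\E_x\,\partial(\tau_x)\le\eta.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:cocycle}
\partial(\pi\rho,z)\le\partial(\rho,z)+\partial(\pi,\rho z)\qquad\text{and}\qquad\partial(\pi^{-1},\pi z)=\partial(\pi,z).
\end{equation}
In particular $\partial(\pi\rho)\le\partial(\pi)+\partial(\rho)$ and $\partial(\pi^{-1})=\partial(\pi)$.

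Suppose that a permutation $\omega$ fixes $z$. If $x*z$ is defined and $\omega\tau_xz=\tau_x\omega z$, then $\omega$ fixes $x*z$. Different $x$ give different fixed points, by cancellativity. Thus
\begin{equation}\label{eq:fix}
\omega z=z\quad\Longrightarrow\quad d(\omega,\id)\le t(z)+\partial(\omega,z).
\end{equation}

The first estimate shows that members of $\cP$ are either very close or far apart.

\begin{lemma}\label{lem:gap}
If $\pi,\rho\in\cP$ and $d(\pi,\rho)<1/2$, then $d(\pi,\rho)<1/20$.
\end{lemma}

\begin{proof}
Let $\omega=\pi^{-1}\rho$ and $\delta=d(\omega,\id)=d(\pi,\rho)$. Summing \eqref{eq:fix} over the $(1-\delta)N$ fixed points of $\omega$ gives $(1-\delta)\delta\le\eta+\partial(\omega)\le\eta+1/50$. Since $1-\delta>1/2$, it follows that $\delta<1/20$.
\end{proof}

The second estimate approximates a permutation by a quotient of two translations.

\begin{lemma}\label{lem:approx}
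For every permutation $\pi$ of $X$ there is a random pair $(x,x')$, with each of $x$ and $x'$ uniformly distributed on $X$, such that
\[
\E\,d(\pi,\tau_{x'}^{-1}\tau_x)\le\partial(\pi)+5\eta.
\]
\end{lemma}

\begin{proof}
For each $z$, extend the injection $x\mapsto x*z$ to a permutation $\beta_z$ of $X$. Choose $y,z\in X$ independently and uniformly, and put $x=\beta_z^{-1}(y)$ and $x'=\beta_{\pi z}^{-1}(y)$. Each of the pairs $(x,z)$ and $(x',\pi z)$ is uniform on $X^2$. So with probability at least $1-2\eta$, both $x*z$ and $x'*(\pi z)$ are defined. In that case both equal $y$, and $\omega=\tau_x^{-1}\tau_{x'}\pi$ fixes $z$. By \eqref{eq:fix} and \eqref{eq:cocycle},
\[
d(\pi,\tau_{x'}^{-1}\tau_x)=d(\omega,\id)\le t(z)+\partial(\pi,z)+\partial(\tau_{x'},\pi z)+\partial(\tau_x,z).
\]
By \eqref{eq:means}, the right side has expectation at most $\partial(\pi)+3\eta$. In the remaining case we bound the distance by $1$.
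\end{proof}

\subsection{Construction of the group}

\begin{proof}[Proof of \cref{lem:group}]
By \cref{lem:gap}, the relation $d(\pi,\rho)<1/2$ is an equivalence relation on $\cP$. Let $G$ be the set of its classes, so that (i) holds.

Every class has a representative $\sigma$ with $\partial(\sigma)\le4\eta$. To see this, apply \cref{lem:approx} to a member $\pi$ of the class. By Markov's inequality, the event $d(\pi,\tau_{x'}^{-1}\tau_x)\ge1/2$ has probability less than $1/4$, and the event $\partial(\tau_x)+\partial(\tau_{x'})>4\eta$ has probability at most $1/2$. For an outcome avoiding both events, take $\sigma=\tau_{x'}^{-1}\tau_x$.

A product of at most three such representatives lies in $\cP$, so we may define $[\sigma][\sigma']=[\sigma\sigma']$ for them. If $\pi\in[\sigma]$ and $\rho\in[\sigma']$, then $d(\pi\rho,\sigma\sigma')<1/10$ by \cref{lem:gap}. Hence the product is well defined, and $[\pi\rho]=[\pi][\rho]$ whenever $\pi,\rho,\pi\rho\in\cP$. It follows that the product is associative, with identity $[\id]$ and inverses $[\sigma^{-1}]$. We keep multiplicative notation until we have shown that $G$ is abelian.

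Call $x$ \emph{regular} if $\partial(\tau_x)\le1/300$ and $x*z$ is defined for more than $3N/4$ elements $z$. By \eqref{eq:means}, at most $304\eta N$ elements are not regular. If $x\ne x'$ are regular, then $x*z$ and $x'*z$ are both defined for more than $N/2$ elements $z$, and they differ at each of these. So the set $R=\{[\tau_x]:x\text{ regular}\}$ has one member for each regular $x$, and
\[
(1-304\eta)N\le|R|\le N.
\]

Let $g=[\sigma]\in G$, where $\partial(\sigma)\le4\eta$, and apply \cref{lem:approx} to $\sigma$. With probability at least $1-608\eta-18\eta$, both $x$ and $x'$ are regular and $d(\sigma,\tau_{x'}^{-1}\tau_x)<1/2$. In that case $[\tau_x]=[\tau_{x'}]g$. As $x$ is uniform, $|R\cap Rg|\ge(1-626\eta)N$. Summing over $g$ gives
\[
|G|(1-626\eta)N\le\sum_{g\in G}|R\cap Rg|=|R|^2\le N^2.
\]
Thus $|G|\le(1+1000\eta)N$, and (iii) follows.

Finally, since $\partial(\sigma)\le4\eta$, we have $d(\sigma\tau_x,\tau_x\sigma)<1/2$ for all but at most $8\eta N$ elements $x$. So $g$ commutes with at least $(1-312\eta)N>|G|/2$ members of $R$. The centralizer of $g$ is a subgroup, so it is all of $G$. Hence $G$ is abelian, and (ii) holds in additive notation.
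\end{proof}

\section{Proof of \cref{thm:main}}\label{sec:main}

In this section $\cH$ is a $C^r$-free linear $r$-graph on $n$ vertices, and $q=r-1$. We write $\overline{xy}$ for the edge containing a covered pair $x,y$. Constants in $O(\cdot)$ depend only on $r$.

\subsection{Flats}\label{sub:flats}

A \emph{flat} is a nonempty vertex set $\Sigma$ such that any two vertices of $\Sigma$ lie in an edge contained in $\Sigma$. By (V), the vertices and edges inside a flat satisfy the axioms of a projective space with $q+1\ge3$ points on each line. A flat of dimension $d$, or \emph{$d$-flat}, has $1+q+\dots+q^d$ vertices. The theorem of Veblen and Young \cite{VY}, in the finite case, states that if such a space has dimension $d\ge3$, then $q$ is a prime power and the space is isomorphic to $\PG(d,q)$.

A tuple of vertices \emph{spans} $\Sigma$ if $\Sigma$ is the smallest flat containing it. Any $i\in\{1,2\}$ distinct vertices of a $d$-flat extend to a spanning $(d+1)$-tuple, and a tuple spans at most one flat. Therefore
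\begin{equation}\label{eq:flatcount}
\text{at most $n^{d+1-i}$ flats of dimension $d$ contain $i$ given vertices.}
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\Sigma$ be a $d$-flat and $x\notin\Sigma$. Suppose that $x,a$ is covered for every $a\in\Sigma$, and that every pair of vertices of $\Sigma'=\bigcup_{a\in\Sigma}\overline{xa}$ is covered. Then $\Sigma'$ is a $(d+1)$-flat.
\end{lemma}

\begin{proof}
The edges $\overline{xa}$ are distinct, since $\Sigma$ is a flat avoiding $x$. So $|\Sigma'|=1+q|\Sigma|$, and it remains to show that $m=\overline{yy'}$ lies in $\Sigma'$ for distinct $y,y'\in\Sigma'$. We may assume that $y\in\overline{xa}\setminus\{x\}$ and $y'\in\overline{xa'}\setminus\{x\}$ with $a\ne a'$, and that $m$ differs from $\ell=\overline{aa'}$.

Both $\ell$ and $m$ avoid $x$, so they meet by (V). Their common vertex differs from one of $a,a'$, say from $a$. Then $a\notin m$. Let $b\in\ell\setminus\{a\}$. The edges $\ell$ and $\overline{xa}$ meet at $a$, while $m$ and $\overline{xb}$ avoid $a$ and meet both of them. By (V), $m$ meets $\overline{xb}$. Thus $m$ meets each of the $r$ edges $\overline{xb}$ with $b\in\ell$. These edges have only $x$ in common and $x\notin m$, so they contain all $r$ vertices of $m$.
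\end{proof}

\begin{lemma}\label{lem:generic}
Suppose that at most $\eta n^2$ ordered pairs of distinct vertices are uncovered. Then for each $d\le3$, all but $O(\eta+1/n)n^{d+1}$ of the $(d+1)$-tuples of vertices span a $d$-flat.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For the induction step, we count the pairs $(\Sigma,x)$, with $\Sigma$ a $d$-flat, to which \cref{lem:cone} does not apply.

There are $O(n^{d+1})$ pairs with $x\in\Sigma$. By \eqref{eq:flatcount}, there are at most $\eta n^2\cdot n^d$ pairs for which $x,a$ is uncovered for some $a\in\Sigma$. In the remaining case $d\ge1$, and there is an uncovered pair $y\in\overline{xa}$, $y'\in\overline{xa'}$, where $a,a'\in\Sigma$ are distinct and $y,y'\ne x$. Choose $(y,y')$, then $x$, then $a\in\overline{xy}$ and $a'\in\overline{xy'}$, and then $\Sigma$. This gives at most $\eta n^2\cdot n\cdot r^2\cdot n^{d-1}$ pairs.

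Each $d$-flat is spanned by $O(1)$ tuples of length $d+1$. If \cref{lem:cone} applies to $(\Sigma,x)$, then any such tuple followed by $x$ spans $\Sigma'$. The claim for $d+1$ follows.
\end{proof}

\subsection{The number of vertices}

\begin{proof}[Proof of \cref{lem:stability}]
Let $\cH$ have at least $(1-\eta)n^2/(r(r-1))$ edges, so that at most $\eta n^2$ ordered pairs are uncovered. Put $\delta=\eta+1/n$, which we may assume to be small in terms of $r$ and $\gamma$. By \cref{lem:generic} there is a vertex $o$ such that $(o,x,y,z)$ spans a $3$-flat for all but $O(\delta)n^3$ triples $(x,y,z)$. In particular a $3$-flat exists, so $q$ is a power of a prime $p$. Also, all but $O(\delta)n$ vertices lie in an edge with $o$.

Let $X$ be the set of ordered pairs $(x,x')$ such that $o,x,x'$ are distinct and lie in one edge. We call $x$ the \emph{base} of the pair. Every base occurs $q-1$ times, so
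\begin{equation}\label{eq:N}
N:=|X|=(1-O(\delta))(q-1)n.
\end{equation}

Consider a $3$-flat through $o$. Identify it with $\PG(3,q)$, and write $o=\langle e\rangle$. For each $(x,x')\in X$ inside this flat there is a unique vector $v$ with $x=\langle v\rangle$ and $x'=\langle v+e\rangle$. This is a bijection between such pairs and the vectors outside $\langle e\rangle$. Suppose that $(x,x')$ and $(y,y')$ correspond to $v$ and $v'$, where $e,v,v'$ are linearly independent. Then $v-v'$ corresponds to the pair $(z,z')$ given by
\begin{equation}\label{eq:subtract}
\{z\}=\overline{xy}\cap\overline{x'y'},\qquad\{z'\}=\overline{oz}\cap\overline{x'y}.
\end{equation}
Indeed, $v-v'=(v+e)-(v'+e)$ and $v-v'+e=(v+e)-v'$. The description \eqref{eq:subtract} uses only incidences in $\cH$. So the difference does not depend on the $3$-flat or on its coordinates.

For $\xi,\zeta\in X$, define $\xi*\zeta=\zeta-\xi$ whenever $o$ and the bases of $\xi$ and $\zeta$ span a $2$-flat that lies in some $3$-flat. This $2$-flat is spanned by $o$ and the bases of any two of $\xi$, $\zeta$ and $\xi*\zeta$. Computing in a $3$-flat that contains it, we see that $*$ is cancellative. Extend each map $\zeta\mapsto\xi*\zeta$ to a permutation $\tau_\xi$ of $X$.

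For all but $O(\delta)N^3$ triples $(\xi,\xi',\zeta)$, the vertex $o$ and the three bases span a $3$-flat. For such a triple, $e$ and the three corresponding vectors are linearly independent. So all the following products are defined, and
\[
\xi*(\xi'*\zeta)=\zeta-\xi-\xi'=\xi'*(\xi*\zeta),\qquad\tau_\xi^p\zeta=\zeta-p\xi=\zeta.
\]
By \cref{lem:group} we obtain an abelian group $G$ with $|G|=(1+O(\delta))N$. Moreover, $\E_\xi\,\partial(\tau_\xi)=O(\delta)$ and $\E_\xi\,d(\tau_\xi^p,\id)=O(\delta)$. Hence all but $O(\delta)N$ elements $\xi$ satisfy $\partial(\tau_\xi)\le1/(100p)$ and $d(\tau_\xi^p,\id)<1/2$. For these $\xi$, the permutations $\tau_\xi,\dots,\tau_\xi^p$ lie in $\cP$, and $p[\tau_\xi]=0$ by (i) and (ii).

By (iii), the subgroup $\{g\in G:pg=0\}$ contains more than half of $G$, so it equals $G$. Therefore $|G|=p^j$ for some $j$. Together with \eqref{eq:N} this gives $(r-2)n=(1+O(\delta))p^j$, as required.
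\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Apply \cref{lem:stability} with $\gamma=1/10$. If $r-1$ is not a prime power, then $\exl(n,C^r)<(1-\eta)n^2/(r(r-1))$ for all large $n$.

Now let $q=r-1$ be a power of a prime $p$. The lines of $\PG(d,q)$ cover all pairs of points and satisfy (V). So the upper limit is $1/(r(r-1))$. On the other hand, let $n=\lfloor 3p^i/(2(r-2))\rfloor$ with $i$ large. Then $(r-2)n$ exceeds $1.1p^i$ and is less than $0.9p^{i+1}$. By \cref{lem:stability}, $\exl(n,C^r)<(1-\eta)n^2/(r(r-1))$ along this sequence.
\end{proof}

\section{Proof of \cref{thm:exact}}\label{sec:exact}

We will prove the following statement.

\begin{lemma}\label{lem:dense}
Let $\cH$ be a $C_{14}$-free linear $3$-graph on $n$ vertices with at most $10^{-7}(n+1)^2/2$ uncovered pairs. Then $|\cH|\le b(n)$, and if equality holds then $\cH$ is isomorphic to some $\cH(S)$.
\end{lemma}

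\begin{proof}[Proof of \cref{thm:exact}, assuming \cref{lem:dense}]
The lower bound is the construction preceding \eqref{eq:b}. A $3$-graph with more than $10^{-7}(n+1)^2/2$ uncovered pairs has at most $(1-10^{-7})n^2/6$ edges, which gives the general upper bound. If $|n+1-2^j|\le10^{-8}\cdot2^j$, then the construction has at most $10^{-8}\cdot4^j\le10^{-7}(n+1)^2/2$ uncovered pairs. An extremal $3$-graph has no more uncovered pairs than the construction, so \cref{lem:dense} applies to it.
\end{proof}

\subsection{Coordinates for the vertices of large degree}

Let $\cH$ be as in \cref{lem:dense}. Add a new element $0$ to the vertex set, call the resulting set $Q$, and put $M=|Q|=n+1$. Define a partial product on $Q$ by $0a=a0=a$ and $aa=0$ for all $a\in Q$, and by $ab=c$ whenever $\{a,b,c\}\in\cH$. The set of triples $(a,b,c)$ with $ab=c$ is invariant under permutations of the coordinates, and the product is cancellative. The number of these triples is
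\[
T=6|\cH|+3M-2.
\]

The absence of $C_{14}$ gives the rule
\begin{equation}\label{eq:law}
(ab)(ac)=bc\quad\text{whenever all four products are defined.}
\end{equation}
If $0\in\{a,b,c\}$, if two of $a,b,c$ coincide, or if $c=ab$, then this is immediate. Otherwise $\{a,b,ab\}$ and $\{a,c,ac\}$ are distinct edges. The edges through $\{b,c\}$ and through $\{ab,ac\}$ meet by (V), and by linearity they can meet only in their third vertices. Applying \eqref{eq:law} to the triples $(z,x,yz)$ and $(b,a,bz)$, we obtain
\begin{equation}\label{eq:laws}
x(yz)=y(xz)\qquad\text{and}\qquad a(bz)=(ab)z,
\end{equation}
in each case whenever all products involved are defined.

Let $h(a)$ be the proportion of $z\in Q$ for which $az$ is undefined, and let $\lambda=\E_a h(a)$. By assumption $\lambda\le10^{-7}$. Put
\[
\theta=1/500,\qquad A=\{a\in Q:h(a)\le\theta\},\qquad W=Q\setminus A,\qquad u=|W|.
\]
Then $0\in A$ and $u\le500\lambda M$.

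\begin{lemma}\label{lem:coordinates}
There are a vector space $G$ over $\F_2$ with $\big||G|-M\big|\le4000\lambda M$ and an injection $\phi:A\to G$ such that $\phi(ab)=\phi(a)+\phi(b)$ whenever $a,b,ab\in A$.
\end{lemma}

\begin{proof}
Let $\tau_a$ be the involution of $Q$ that sends $z$ to $az$ when this is defined, and fixes $z$ otherwise. Consider the four products $yz$, $xz$, $x(yz)$ and $y(xz)$ in this order. By cancellativity, each is the first undefined one for at most $\lambda M^3$ triples $(x,y,z)$. By \eqref{eq:laws}, \cref{lem:group} applies with $\eta=4\lambda$ and gives an abelian group $G$ of the stated size.

The same count with one variable fixed gives $\partial(\tau_a)\le2h(a)+2\lambda$, which is less than $1/200$ for $a\in A$. So we can define $\phi(a)=[\tau_a]$ on $A$, and $\tau_a\tau_b\in\cP$ for all $a,b\in A$. For distinct $a,b\in A$ we have $d(\tau_a,\tau_b)\ge1-2\theta$, so $\phi$ is injective. If $a,b,ab\in A$, then $d(\tau_a\tau_b,\tau_{ab})\le3\theta$ by \eqref{eq:laws}, so $\phi(ab)=\phi(a)+\phi(b)$.

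Finally, $2\phi(a)=[\tau_a^2]=0$ for all $a\in A$, and $|A|>|G|/2$. The elements of order at most $2$ form a subgroup, so $G$ has exponent at most $2$.
\end{proof}

\subsection{The remaining vertices}

Put $g=|G|$ and $s=|G\setminus\phi(A)|$, so that
\begin{equation}\label{eq:sizes}
M-g=u-s.
\end{equation}
The next lemma shows that the elements of $W$ cannot make up for the vectors missing from $\phi(A)$.

\begin{lemma}\label{lem:outer}
At most $(1-\theta)M\min\{s,u\}$ ordered pairs $(b,c)\in A^2$ have $bc\in W$.
\end{lemma}

\begin{proof}
Each element of $W$ is the product of fewer than $(1-\theta)M$ ordered pairs. This gives the bound with $u$.

For $z\in G$, let $P_z=\{(b,c)\in A^2:\phi(b)+\phi(c)=z\}$, and let $P_z^*$ consist of the pairs in $P_z$ whose product is defined. Since $\phi$ is injective, $|P_z|\le M$. We claim that if $|P_z^*|\ge M/2$, then all pairs in $P_z^*$ have the same product.

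Fix $(b,c)\in P_z^*$. At least $M-2\theta M-3u$ elements $t\in A$ are such that $tb$ and $tc$ are defined and lie in $A$. By \cref{lem:coordinates}, they give distinct pairs $(tb,tc)\in P_z$. By \eqref{eq:law}, each of these pairs has product $bc$ if its product is defined. So at most $2\theta M+3u<M/4$ pairs in $P_z^*$ have a product other than $bc$. Thus $bc$ is the product of more than half of the pairs in $P_z^*$. As $(b,c)$ was arbitrary, the claim follows.

Suppose that $z=\phi(a)$ with $a\in A$. The pairs $(b,ab)$ with $b,ab\in A$ lie in $P_z^*$ and have product $a$. There are at least $M-\theta M-2u\ge M/2$ of them. By the claim, no pair in $P_z$ has its product in $W$.

Suppose instead that $z\notin\phi(A)$. If $|P_z^*|>(1-\theta)M$, then the common product $y$ of the pairs in $P_z^*$ has $h(y)<\theta$. So $y\in A$, and $\phi(y)=z$ by \cref{lem:coordinates}, a contradiction. Hence $|P_z^*|\le(1-\theta)M$ for each of these $s$ vectors $z$. This gives the bound with $s$.
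\end{proof}

\begin{proof}[Proof of \cref{lem:dense}]
We count the triples $(a,b,ab)$ according to the number of their coordinates in $W$.

Those with no coordinate in $W$ map injectively to zero-sum triples in $\phi(A)^3$. By inclusion--exclusion, there are $g^2-3gs+3s^2-T'$ such zero-sum triples, where $T'$ is the number of zero-sum triples in $(G\setminus\phi(A))^3$. Those with one coordinate in $W$ number at most $3(1-\theta)M\min\{s,u\}$, by \cref{lem:outer} and symmetry. Those with two or three coordinates in $W$ number at most $3u^2$, with equality only if all products of two elements of $W$ are defined and lie in $A$. Hence
\begin{equation}\label{eq:count}
T\le g^2-3gs+3s^2+3u^2+3(1-\theta)M\min\{s,u\}.
\end{equation}

Let $T_0=6b(n)+3M-2$ and $\Delta=|M-g|$. By \eqref{eq:b}, $T_0=4^k+3w^2$, where $M=2^k+w$ and $0\le w<2^k$. Recall that $g$ is a power of two and $\Delta\le4000\lambda M$. There are two cases.
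\begin{itemize}
\item If $M\ge g$, then $T_0=g^2+3\Delta^2$, and $u=\Delta+s$ by \eqref{eq:sizes}.
\item If $M<g$, then $T_0=(g/2)^2+3(g/2-\Delta)^2=g^2-3g\Delta+3\Delta^2$, and $s=\Delta+u$.
\end{itemize}
In both cases, substituting into \eqref{eq:count} gives
\[
T\le T_0+3\min\{s,u\}\,(\Delta+2u-\theta M).
\]
Since $\Delta+2u\le5000\lambda M<\theta M$, we conclude that $T\le T_0$. That is, $|\cH|\le b(n)$.

Suppose that equality holds. Then $\min\{s,u\}=0$ and $T'=0$, and every zero-sum triple in $\phi(A)^3$ comes from a product in $Q$. Note that $\phi(0)=0$. If $u=0$, then $\cH\cong\cH(\phi(A)\setminus\{0\})$, and the set of missing vectors contains no line because $T'=0$.

If $u>0$, then $s=0$. So $\phi$ identifies $A$ with $G$, every product in $A$ is defined and lies in $A$, and every product of two elements of $W$ is defined and lies in $A$. Fix $x_0\in W$. Define an injection $\psi:Q\to G\times\F_2$ by $\psi(a)=(\phi(a),0)$ for $a\in A$ and $\psi(x)=(\phi(x_0x),1)$ for $x\in W$. For $x,y\in W$, the rule \eqref{eq:law} gives $xy=(x_0x)(x_0y)$, and so $\psi(xy)=\psi(x)+\psi(y)$. Thus the edges of $\cH$ are exactly the triples of vertices whose images under $\psi$ sum to zero. Hence $\cH\cong\cH(S)$, where $S$ consists of the nonzero vectors of $G\times\{0\}$ and $u$ vectors of $G\times\{1\}$.
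\end{proof}

\end{document}
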